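# An exact formula for the two-curve two-point Green's function of 2-SLE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(\eta_1,\eta_2)$ be a 2-SLE$_\kappa$, $\kappa\in(0,8)$, and let $z,w$ be interior points. We prove that the rescaled probability that both curves approach first $z$ and then $w$ converges, and we compute the limit. It is a contour integral of a convergent conformal block against an explicit product of double gamma functions. The formula is the case $N=2$ of an exact solution of the differential equations for $N$ curves through two points. The proof approximates the arm exponent by exponents at which the equations are solved by Coulomb gas integrals.

## 1 Introduction

A Green's function of the Schramm–Loewner evolution is a rescaled probability that the curves pass near given points. For one chordal curve the one-point function is elementary, and the multi-point functions are known to exist [LW, LR, RZ].

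Let $\Omega$ be a simply connected domain with boundary points $x_1,\dots,x_4$ in counterclockwise order. Let $(\eta_1,\eta_2)$ be a 2-SLE$_\kappa$ in $\Omega$, with $\eta_1$ from $x_1$ to $x_4$ and $\eta_2$ from $x_2$ to $x_3$. Zhan [Zh] proved that both curves come within distance $r_1$ of $z$ with probability asymptotic to $C_0G(z)r_1^{\alpha_0}$, where $\alpha_0=\frac{(12-\kappa)(\kappa+4)}{8\kappa}$ and $G$ is explicit. He raised the problem of the corresponding two-point function. For $\kappa>4$ this should describe the correlations of $\eta_1\cap\eta_2$, the continuum analogue of the set of pivotal points. We compute this function, with the order of the two visits specified.

We need some notation. Fix $N\ge1$ and put
$$\rho=\frac4\kappa,\qquad p=2N,\qquad \alpha=(N+1)\rho-1,\qquad \lambda=\frac{\alpha((N-1)\rho+1)}{4\rho}.$$
For $N=2$ we have $2\lambda=\alpha_0$. Let $\mathcal X$ be the set of $(\theta,r)$ with $\theta_1<\dots<\theta_p<\theta_1+2\pi$ and $0<r<1$. Write $x_k=e^{i\theta_k}$, $\cot_2=\cot(\cdot/2)$, $\sin_2=\sin(\cdot/2)$, and
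$$P_k=\frac{1-r^2}{|x_k-r|^2},\qquad C_k=\frac{2r\sin\theta_k}{|x_k-r|^2}.$$
We study the system
$$(L_i+\lambda)U=0,\qquad 1\le i\le p,\tag{1.1}$$
$$L_i=\frac1\rho\partial_i^2+\frac12\sum_{k\ne i}\cot_2(\theta_i-\theta_k)(\partial_i-\partial_k)+C_i\Big(\frac12\sum_k\partial_k-\frac\alpha\rho\partial_i\Big)+\frac{P_i}2r\partial_r .$$

Let $q=e^{-t}\sim r^2/16$ be the elliptic nome of the modulus $r$. Let $u_k=u(\theta_k)$, where $u(\theta)$ is the multiple of $\int_0^\theta|e^{i\phi}-r|^{-1}d\phi$ with $u(2\pi)=2\pi$. We will show that for $\nu\in\mathbb C\setminus\mathbb R$ the system has a unique formal solution
$$\Psi_\nu=(16q)^{\nu^2/\rho-\lambda}\,e^{i\nu(\sum u_k-N\pi)}\Big(1+\sum_{n\ge1}q^{n/2}\psi_n(u)\Big)\tag{1.2}$$
in which the $\psi_n$ are symmetric trigonometric polynomials. We call $\Psi_\nu$ a conformal block. It is computed by the linear recursion (4.4).

Let $\mathsf B(x)$ be Barnes' double gamma function with parameter $\rho$ (Section 2.3). Define
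$$c(\nu)=\frac{2^{-N\alpha}\,\mathsf B(\rho+\alpha)}{\mathsf B(\rho)\,\mathsf B(1+\alpha)^5}\prod_\pm\frac{\mathsf B(1+\frac\alpha2\pm\nu)^3\;\mathsf B(1+\frac\alpha2+N\rho\pm\nu)}{\mathsf B(1+N\rho\pm2\nu)}.\tag{1.3}$$

**Theorem 1.1.** *Let $\kappa\in(0,8)$, $N=2$, and $z\ne w\in\Omega$. Let $\varphi:\Omega\to\mathbb D$ be conformal, with $\varphi(w)=0$, $\varphi(z)=r>0$, and with the marked points sent to $e^{i\theta_k}$. Let $E(r_1,r_2,\varepsilon)$ be the event that each of $\eta_1,\eta_2$ visits $B(z,r_1)$ before $B(w,\varepsilon)$, and also visits $B(w,r_2)$. Then*
$$\lim_{\varepsilon\to0}\ \limsup_{r_1,r_2\to0}\Big|(r_1r_2)^{-\alpha_0}\,\mathbb P[E(r_1,r_2,\varepsilon)]-C_0^2\,\widehat G(z,w)\Big|=0,$$
*where, for every sufficiently large $y$,*
$$\widehat G(z,w)=G(z)\,|\varphi'(w)|^{\alpha_0}\Big(\int_{\mathbb R+iy}-\int_{\mathbb R-iy}\Big)\frac{c(\nu)\,\Psi_\nu(\theta,r)}{1-e^{8\pi i\nu}}\,d\nu .\tag{1.4}$$

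The second theorem holds for any number of curves. Let $\mathcal T$ be the set of points of $\overline{\mathcal X}$ at which $r=1$ and at least $N$ of the $x_k$ equal $1$. On $\mathcal T$ let $g=\prod_{k>N}\sin_2(\theta_k)^\alpha$ if $\theta_1=\dots=\theta_N=0$, and $g=0$ otherwise. This boundary value expresses that the two-point function factorizes once the first $N$ tips have reached $z$.

**Theorem 1.2.** *Let $\kappa\in(0,8)$ and $N\ge1$. The system (1.1) has a unique solution $U$ that is bounded on each set $\{r\ge r_0\}$, $r_0>0$, and has boundary values $g$ on $\mathcal T$. It is nonnegative, and for $|y|$ large enough, depending on $r$,*
$$U(\theta,r)=\int_{\mathbb R+iy}c(\nu)\,\Psi_\nu(\theta,r)\,d\nu .\tag{1.5}$$
*The series (1.2) converges on this line, and the integral converges absolutely.*

**Corollary 1.3.** *In the setting of Theorem 1.1, as $z\to w$,*
$$\widehat G(z,w)=\frac{G(w)}{4|z-w|^{\alpha_0}}\Big[c(0)+2c(\tfrac14)\,r^{\kappa/32}\cos\frac{\sum\theta_k-2\pi}4+O(r^{\kappa/8})\Big].$$

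**Remark 1.4.**

(i) No constant is left undetermined apart from the one-point constant $C_0$.

(ii) The cutoff $\varepsilon$ specifies the order of the visits. We do not prove that it can be removed, which would need a two-curve version of the estimate of Beffara used in [LW]. For $N\ge3$ we prove Theorem 1.2, but not its interpretation as a limit of probabilities.

(iii) Here is a check of (1.3). For $\kappa=4$ and $N=2$, direct substitution shows that the periodization $U_0$ of $U$ (Section 6) is $\frac1{16}\big(|2r+2/r-\sum x_k|^2-2+2\cos\sum\theta_k\big)$. The coefficients of $r^{-2}$ and $e^{\pm i\sum\theta_k}$ are $\frac14$ and $\frac1{16}$, which are the values of $c(0)$ and $c(\pm1)$.

Coulomb gas integrals are due to Dotsenko and Fateev [DF]. They were applied to multiple SLE by Dubédat [Du] and, with one interior point, by Lenells and Viklund [LV]. The closest results with two interior points concern loop models in the disc, where formulas were obtained by the conformal bootstrap [DJNS], from a formal spectral resolution [JSW], and from quantum gravity [CJSW]. The function $c$ has the form of the three-point constants in [ACJ+]. Expansions in the nome go back to Zamolodchikov [Za]. The shifted contour, and the heuristic of reaching general exponents as limits of degenerate ones, appear in [RS].

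The exponent $\alpha$ generally does not satisfy the neutrality condition required for a Coulomb gas integral. However, with $m$ screening variables of one kind and $n$ of the other, that condition involves only $n-\rho m$, and these numbers are dense when $\rho$ is irrational. We solve the problem on this dense set and pass to the limit. The limit is controlled by an exploration which, like the time curve of [Zh], chooses at each moment which end to grow.

Section 2 collects known facts. Section 3 constructs the exploration. Section 4 treats expansions in $q$, and Section 5 the Coulomb gas integrals. The proofs are completed in Section 6.

## 2 Preliminary

### 2.1 Facts about 2-SLEThe function $G$ is conformally covariant with exponent $\alpha_0$. In $\mathbb D$, with $x_{ik}=|x_i-x_k|$ and $F={}_2F_1(\rho,1-\rho;2\rho;\cdot)$,
$$G(0)=4^{1-3\rho}(x_{14}x_{23})^{2\rho-1}(x_{13}x_{24})^{\rho}\,F\Big(\frac{x_{12}x_{34}}{x_{13}x_{24}}\Big)^{-1}.\tag{2.1}$$
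The function $F$ is positive and continuous on $[0,1]$. We use the following facts.

**(A)** [Zh, Theorem 1.1] Both curves visit $B(z,r_1)$ with probability $C_0G(z)r_1^{\alpha_0}\big(1+O((r_1/\operatorname{dist}(z,\partial\Omega))^{\beta_0})\big)$. Here $\beta_0>0$ and the implicit constants depend only on $\kappa$.

**(B)** [Zh, Lemma 6.1] Given the curves up to stopping times, the remaining parts form a 2-SLE$_\kappa$, or else lie in different components. By reversibility the curves may be grown from either end.

**(C)** [Zh, Section 3] When one end is grown, $G(z)$ is a local martingale. Weighting by it makes this end a radial SLE$_\kappa(2,2,2)$ aimed at $z$. We write $\mathbb P^*$ for the weighted law.

**(D)** As $x_3,x_4\to x_*$, the driving equation of either curve [Zh, Section 2.2] converges to that of SLE$_\kappa(2)$ aimed at $x_*$, with force point at the other starting point. There is a coupling of these two SLE$_\kappa(2)$ curves in which each is a chordal SLE$_\kappa$ given the other [MS]. We call it the degenerate pair.

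### 2.2 Charges

Give points $a$ real charges $e_a$ with sum $2\rho-2$, and let $\Delta(e)=e(e+2-2\rho)/4\rho$. The product $Z=\prod_{\{a,b\}}(a-b)^{e_ae_b/2\rho}$ is Möbius covariant with weights $\Delta_a=\Delta(e_a)$. At each point $x$ of charge $-\rho$ it satisfies
$$\frac1\rho\,\partial_x^2Z+\sum_{a\ne x}\Big(\frac{\partial_a}{a-x}-\frac{\Delta_a}{(a-x)^2}\Big)Z=0.\tag{2.2}$$
At a point of charge $1$ the same equation holds with $\rho$ in place of $1/\rho$. The charges $2\rho$ and $-2$ have weight $1$, so their terms in (2.2) are total derivatives. See [DF].

In Sections 3–5, $\alpha$ is a free parameter. We assume $\rho>\frac12$ and $\alpha>N\rho-\frac12$, and we put
$$D=2\alpha+1-(N+1)\rho>0,\qquad \lambda=\frac{D((N-1)\rho+1)}{4\rho}.$$
The exponent in the definition of $g$ becomes $D$. For $\alpha=(N+1)\rho-1$ this agrees with Section 1.

Put charge $-\rho$ at each $x_k$, charge $\alpha$ at $r$ and $1/r$, and charge $\alpha-D$ at $0$ and $\infty$. In the angular variables, and up to a function of $r$, the product is
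$$Z^0=\prod_{i<k}|x_i-x_k|^{\rho/2}\prod_k|x_k-r|^{-\alpha}.$$
Let $Z$ be covariant with weight $h=\Delta(-\rho)$ at the $x_k$ and weight $\Delta(\alpha)$ at $0,r,1/r,\infty$. Write (2.2) for $Z$ and for $Z^0$ using the radial vector field $\frac a2\frac{x_i+a}{x_i-a}$. Since $\lambda=\Delta(\alpha)-\Delta(\alpha-D)$, we find that $Z$ satisfies (2.2) at every $x_i$ if and only if $U=Z/Z^0$ satisfies (1.1).

### 2.3 Barnes' function

The function $\mathsf B$ is entire and positive on $(0,\infty)$, with zeros at $-j-k\rho$ for integers $j,k\ge0$ [Ba]. It satisfies $\mathsf B(1)=1$ and
$$\mathsf B(x+1)=\Gamma(x/\rho)\,\mathsf B(x),\qquad \mathsf B(x+\rho)=(2\pi)^{\frac{\rho-1}2}\rho^{\frac12-x}\,\Gamma(x)\,\mathsf B(x).\tag{2.3}$$

## 3 An Exploration Process

To *grow* $x_i$ means to run the diffusion with generator $L_i$. We denote its time by $\tau$. The coordinate $r$ increases, so we may work on $\{r\ge r_0\}$. Constants in this section may depend on $r_0$ and are locally uniform in $(\rho,\alpha)$.

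Let $s_k=|x_k-r|/(2\sqrt r)$ and $Y=(1-r^2)/r$. Then $Y\lesssim s_k$, $P_k=Y/4s_k^2$, and $1+C_k^2+P_k^2\asymp s_k^{-2}$. Direct computation gives
$$L_iY=-\tfrac14(1+C_i^2+P_i^2)Y,\qquad L_i\log s_k=-\tfrac14\big(1+C_i\cot_2(\theta_i-\theta_k)\big)\quad(k\ne i).\tag{3.1}$$
For $V=\prod_{k\in S}s_k^\gamma$ with $i\in S$, it gives
$$\frac{L_iV}V=\frac\gamma{4\rho}\Big[(\gamma-2\alpha+\rho-1)C_i^2+(1-\rho)P_i^2-(|S|-1)\rho-1+\rho C_i\sum_{k\notin S}\cot_2(\theta_i-\theta_k)\Big].\tag{3.2}$$
If $\psi$ is $\sum\theta_k$, or a smooth symmetric function of the $x_k$, then $|L_i\psi|\lesssim1/s_i$.

Fix a small $\delta>0$, and let $\delta_N=\delta$ and $\delta_k=\delta_{k+1}^4$. The exploration $X_\tau$ has stages $k=0,\dots,N-1$. In stage $k$, there are $k$ *frozen* points and the others are *free*.

- We grow the free point with the smallest $s_i$, and choose again whenever $s_i$ reaches twice the minimum over the free points.
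- The stage ends when some free point has $s_l\le\delta_{k+1}$. That point is then frozen.

Let $\sigma$ be the end of the last stage. Each growth step is a radial SLE$_\kappa(2,\dots,2)$ with a bounded extra drift, so the points do not collide [Zh, Lemma 3.4].

**Lemma 3.1.** *The following hold uniformly in $\delta$ and $X_0$.*

*(i) $\mathbb E\,e^{(\lambda+c)\sigma}\le C$ for some $c>0$, and $X_\sigma$ is within $O(\delta)$ of $\mathcal T$.*

*(ii) As $X_0$ approaches $\mathcal T$, both $\sigma$ and $\sup_\tau|X_\tau-X_0|$ tend to $0$ in probability.*

*(iii) $\sup_\tau|X_\tau-X_0|$ has bounded exponential moments of every order.*

*Proof.* Consider stage $k$, and let $x_i$ be the growing point. If $s_l\le\delta_k$, then $C_i\cot_2(\theta_i-\theta_l)=C_i^2+O(\delta)$. By (3.1), $s_l$ therefore decreases for every frozen $l$. This gives the second part of (i).

Let $V_\gamma$ be the product in (3.2) over the free points, and let $\gamma_k=D+(N-k)\rho$. Then
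$$\frac{L_iV_\gamma}{V_\gamma}=\frac\gamma{4\rho}\big[(\gamma-\gamma_k)C_i^2+(1-\rho)P_i^2-(p-k-1)\rho-1+O(\delta)\big].$$
Because $k<N$, we have $\gamma_k((p-k-1)\rho+1)/4\rho>\lambda$. Fix $\gamma=1/(2p)<\gamma_k$. Then $s_i^{1/2}\lesssim V_\gamma\lesssim s_i^\gamma$ and $s_i^\gamma P_i^2\lesssim Y^\gamma s_i^{-2}$. Hence
$$\begin{aligned}L_iV_\gamma&\le(C-cs_i^{-2})V_\gamma+CY^\gamma s_i^{-2},\\ L_iV_{\gamma_k}&\le-(\lambda+2c)V_{\gamma_k}+CY^\gamma s_i^{-2},\\ L_iY^\gamma&\le-cY^\gamma s_i^{-2}.\end{aligned}$$

Let $b=(1+V_\gamma+AV_{\gamma_k})e^{BY^\gamma}$. Apart from the terms containing $Y$, the function $(L_i+\lambda+c)(1+V_\gamma)$ is bounded above, and it is negative for small $s_i$. For the remaining $s_i$, $V_{\gamma_k}$ is bounded below. Choosing first $A$ and then $B$ large, we get $(L_i+\lambda+c)b\le0$. Since $b\asymp1$, optional stopping in each stage proves (i).

Next let $b'=V_\gamma+BY^\gamma$. There is $s_0>0$ such that $L_ib'\le-1/s_i$ for $s_i\le s_0$. Suppose that at some moment a free point has $s_l=o(1)$, so that $b'=o(1)$. By optional stopping, with probability $1-o(1)$ the stage ends before $s_i$ reaches $s_0$, and $\int d\tau/s_i=o(1)$. The bound on $L_i\psi$ then shows that $X$ moves by $o(1)$ in the rest of the stage. Applying this in each stage proves (ii).

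For (iii) it suffices to control $\sum\theta_k$. Fix a small $Y_0$. While $Y\ge Y_0$, both the elapsed time and the drift of $\sum\theta_k$ are bounded. Afterwards, $\sum\theta_k$ can change by $4\pi p$ only if a free point passes through $1$, where $s_l\lesssim Y_0$. By the previous paragraph, the stage then ends almost without further motion, with a probability that tends to $1$ as $Y_0\to0$. So the number of such changes has a geometric tail with arbitrarily small ratio. ∎

**Corollary 3.2.** *Let $U$ solve (1.1), be bounded on each set $\{r\ge r_0\}$, and have continuous boundary values on $\mathcal T$. For any bounded continuous extension $\tilde g$ of these values,*
$$U(X_0)=\lim_{\delta\to0}\mathbb E\big[e^{\lambda\sigma}\tilde g(X_\sigma)\big].\tag{3.3}$$
*Suppose that a sequence of such solutions has convergent parameters $(\rho,\alpha)$, and uniformly bounded boundary values which converge locally uniformly. Then it converges locally uniformly to the solution of the limiting problem, and it is uniformly bounded on each $\{r\ge r_0\}$.*

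*Proof.* By (i), $U(X_0)=\mathbb E[e^{\lambda\sigma}U(X_\sigma)]$, and (i) and (iii) then give (3.3). For a sequence, (3.3) gives a uniform bound. The sum of the equations (1.1) is parabolic, with $r$ as time variable, so interior estimates give subsequential limits. By (ii) these have the limiting boundary values, and by (3.3) they coincide. ∎

## 4 Expansions in the Nome

Let
$$\vartheta_1(u)=2\sum_{n\ge0}(-1)^nq^{(n+1/2)^2}\sin(n+\tfrac12)u,\qquad\vartheta_4(u)=\sum_{n\in\mathbb Z}(-1)^nq^{n^2}e^{inu},$$
and $E_j=\vartheta_j'/\vartheta_j$. Call a function *regular* if it is a power series in $q^{1/2}$ with trigonometric polynomial coefficients, which converges with all its derivatives for $|q|<1$, uniformly in real $u$. The inverse function $\theta(u)$ has the regular, nonvanishing derivative
$$\theta'(u)=\vartheta_4(0)^2\prod_{n\ge1}\frac{1-2q^{n-1/2}\cos u+q^{2n-1}}{1+2q^{n-1/2}\cos u+q^{2n-1}}.$$
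Given $U$, put $f=q^\lambda\omega U$, where
$$\omega=\prod_{i<k}\vartheta_4(u_i+u_k)^\rho\prod_k\vartheta_4(2u_k)^{-(N-1)\rho/2}\,\theta'(u_k)^{-D/2}.$$

**Lemma 4.1.** *The system (1.1) is equivalent to*
$$\rho\,\partial_tf=\partial_i^2f+\rho\sum_{k\ne i}\big[E_1(u_i-u_k)-E_4(u_i+u_k)\big](\partial_i-\partial_k)f+V_if,\tag{4.1}$$
*where now $\partial_i=\partial/\partial u_i$, and the $V_i$ are regular and vanish at $q=0$. If $f(u)$ is a solution, so is $f(u+\pi)$, where $\pi$ is added to every coordinate.*

*Proof.* The variable $\xi=u-it/2$ is the flat coordinate on the torus $\mathbb C/(2\pi\mathbb Z+2it\mathbb Z)$, which is the double cover of the sphere branched at $0,r,1/r,\infty$. The Loewner flow from $x_i$ lifts to an odd, $2\pi$-periodic vector field with simple poles at $\pm\xi_i$. It increases by $2i\,dt/d\tau$ under $\xi\mapsto\xi+2it$. It therefore equals $u'(\theta_i)^2[E_1(\xi-\xi_i)+E_1(\xi+\xi_i)]$, and $dt/d\tau=-u'(\theta_i)^2$.

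Put $\widehat Z^0=Z^0\prod\theta'(u_k)^h$. By Itô's formula and the identity $E_1(u-it)=E_4(u)+i/2$,
$$\theta'(u_i)^2L_i=\frac1\rho\partial_i^2+\Big(\frac2\rho\partial_i\log\widehat Z^0+E_4(2u_i)\Big)\partial_i+\sum_{k\ne i}\big[E_1(u_k-u_i)+E_4(u_k+u_i)\big]\partial_k-\partial_t.$$
Up to factors depending only on $t$, we have $|x_k-r|=\theta'(u_k)$ and the classical identity
$$|x_i-x_k|^2=\theta'(u_i)\theta'(u_k)\frac{\vartheta_1(u_i-u_k)^2\,\vartheta_4(u_i+u_k)^2}{\vartheta_4(2u_i)\,\vartheta_4(2u_k)}.$$
So, up to such a factor,
$$\widehat Z^0/\omega=\prod_{i<k}\Big|\frac{\vartheta_1(u_i-u_k)}{\vartheta_4(u_i+u_k)}\Big|^{\rho/2}\prod_k\vartheta_4(2u_k)^{-\rho/4}.\tag{4.2}$$
This gives the first-order terms in (4.1). The remaining potential is regular because $\omega$ is regular, nonvanishing and symmetric. The factor $q^\lambda$ makes it vanish at $q=0$.

The shift by $\pi$ is the Möbius map exchanging $0\leftrightarrow r$ and $\infty\leftrightarrow1/r$. These four points have equal weights, so the shift preserves (2.2). It also preserves (4.2). ∎

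Write the right side of (4.1) as $\big(H_i+\sum_{l\ge1}q^{l/2}Q_{i,l}\big)f$, where
$$H_i=\partial_i^2+\frac\rho2\sum_{k\ne i}\cot_2(u_i-u_k)(\partial_i-\partial_k).$$
The $Q_{i,l}$ have order one and commute with multiplication by $e_\nu=e^{i\nu\sum u_k}$.

Let $\tilde f=f\prod_{i<k}\big(\vartheta_1(u_i-u_k)/(2q^{1/4}\sin_2(u_i-u_k))\big)^\rho$. When (4.1) is summed over $i$, the $E_4$ terms cancel, and we get
$$p\rho\,\partial_t\tilde f=(H+V)\tilde f,\qquad H=\sum_iH_i,\tag{4.3}$$
with $V$ regular and vanishing at $q=0$.

Suppose that $f/e_\nu$ extends to a symmetric periodic function. We measure $f/e_\nu$ in $L^2$ with the weight $W=\prod_{i<k}|\sin_2(u_i-u_k)|^{2\rho}$. The Jack polynomials, indexed by integers $\ell_1\ge\dots\ge\ell_p$ and multiplied by $e_\nu$, form an orthogonal eigenbasis of $H$ [Fo]. The eigenvalues are
$$-\sum_i(\nu+\ell_i)^2-\rho\sum_{i<k}(\ell_i-\ell_k).$$
We say that a solution $f$ of (4.1) has *type $\nu$* if (4.3) also holds in the semigroup sense in this space. This is automatic when $f/e_\nu$ is bounded on compact time intervals, because the diffusion generated by $H$ has no collisions.

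**Lemma 4.2.** *A solution of type $\nu$ has an asymptotic expansion as $t\to\infty$, with terms $q^\zeta t^je_\nu P$, where $P$ is a symmetric trigonometric polynomial. If all terms vanish, then $f=0$.*

*Suppose that $2\nu\notin\mathbb Z+\{l\rho:l\in\mathbb Z,\ |l|<N\}$. Then in each class of exponents modulo $\frac12\mathbb Z$, the first term is a multiple of $q^{(\nu+k)^2/\rho}e_{\nu+k}$ for some $k\in\mathbb Z$. Moreover, $f(u+\pi)=e^{i\pi p\nu}f(u)$.*

*Proof.* The expansion follows by iterating Duhamel's formula in (4.3). Let $A$ be the self-adjoint part of $-H$. It commutes with the skew-adjoint part. Hence, as in [AN], the derivative of $\langle A\tilde f,\tilde f\rangle/\|\tilde f\|^2$ is at most $\|V\|_\infty^2/(2p\rho)$. This is integrable in $t$, so a nonzero solution decays at most exponentially and has a nonzero term.

In a given class, take the first exponent $\zeta$ and the highest power of $t$. Its coefficient satisfies $H_i(e_\nu P)=-\rho\zeta e_\nu P$ for every $i$. The power of $t$ is zero, because $H$ is diagonalizable. Let $\ell$ be the lexicographically highest frequency of $P$. Comparing the coefficients of this frequency shows that $(\nu+\ell_i)^2+\frac\rho2\sum_k|\ell_i-\ell_k|$ is independent of $i$. Thus
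$$(\ell_i-\ell_{i+1})\big(2\nu+\ell_i+\ell_{i+1}+(N-i)\rho\big)=0,$$
and $\ell=(k,\dots,k)$. Since $2\nu\notin\mathbb Z$, $\zeta$ determines $k$. Subtracting the corresponding multiple of $e_{\nu+k}$ therefore leaves zero.

Finally, $f(u+\pi)-e^{i\pi p\nu}f(u)$ has type $\nu$ and is multiplied by $-e^{i\pi p\nu}$ under the shift. Since $p$ is even, every $e_{\nu+k}$ is multiplied by $+e^{i\pi p\nu}$. So this difference has no first term, and it vanishes. ∎

A formal series $q^{\nu^2/\rho}e_\nu\sum_nq^{n/2}f_n$ with $f_0=1$ solves (4.1) if and only if
$$\big(H_i+2i\nu\partial_i+\tfrac{\rho n}2\big)f_n=-\sum_{l\ge1}Q_{i,l}f_{n-l},\qquad1\le i\le p.\tag{4.4}$$

**Lemma 4.3.** *Let $\nu\notin\mathbb R$ and $n\ge1$. If $P$ is a symmetric trigonometric polynomial and $(H_i+2i\nu\partial_i+\frac{\rho n}2)P=g_i$ for all $i$, then*
$$\|P\|+\|\nabla P\|\le C\big(|\operatorname{Im}\nu|^{-1}+n^{-1}\big)\sum_i\|g_i\|.$$
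*Consequently (4.4) has at most one solution. For each $q_1<1$ there are $y_0$ and $C$ such that $\|f_n\|\le Cq_1^{-n/2}$ whenever $|\operatorname{Im}\nu|\ge y_0$.*

*Proof.* Integration by parts gives
$$\operatorname{Re}\sum_i\langle\partial_i^2P,\partial_iP\rangle=-\frac\rho2\sum_{i\ne k}\int\cot_2(u_i-u_k)\,|\partial_iP|^2\,W.$$
Since $\cot_2$ is odd, the first-order parts of the $H_i$ contribute exactly the opposite amount. Also $\operatorname{Re}\langle P,\sum_i\partial_iP\rangle=0$. Pairing the $i$-th equation with $\partial_iP$ and summing, we get
$$-2\operatorname{Im}\nu\,\|\nabla P\|^2=\operatorname{Re}\sum_i\langle g_i,\partial_iP\rangle.$$
Integrating the sum of the equations gives $N\rho n\int PW=\sum_i\int g_iW$. The Poincaré inequality for $W$ completes the estimate. The bound on $f_n$ follows by induction, because $\sum_l\|Q_{i,l}\|_{H^1\to L^2}\,q_1^{l/2}<\infty$. ∎

Interior elliptic estimates turn these bounds into locally uniform ones, at the cost of powers of $n+|\nu|$.

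## 5 Coulomb Gas Integrals

### 5.1 Regularization

We use $m$ positive variables $v_j$ of charge $2\rho$ and $n$ negative variables $v'_k$ of charge $-2$, ordered within each interval of integration. The integrand consists of the factors in the product of Section 2.2 that involve at least one variable. We take absolute values of the factors between two variables, and between a variable and $0$, $r$, $1/r$ or $1$. The integrals may diverge at $0$ and $\infty$, and we define them as follows.

Split the domain according to the order of the moduli of the variables and the fixed real points. Use as coordinates the ratios $a\in(0,1)$ of consecutive moduli, which we call *gaps*. The integrand becomes $\prod a^E\,da/a$ times powers of factors $1\pm(\text{monomial})$. Suppose that a gap lies below the nonzero fixed points, with $j$ variables of the first kind and $k$ of the second below it. Then
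$$E=(\rho j-k)(\rho j-k+\mu_0)/\rho,\qquad\text{where }\mu_a:=e_a+1-\rho.\tag{5.1}$$
The same formula holds at $\infty$.

On $[0,\frac14]$ we integrate the Taylor series in $a$ term by term. If $E\notin\{0,-1,\dots\}$, then by Cauchy's formula this amounts to integration against a finite measure on $[\frac14,1]\cup\{|a|=\frac12\}$. So dominated convergence is available.

The result is meromorphic in the exponents. It is also the value at $s=0$ of the analytic continuation of the integral with an extra factor $(|v|/(1+|v|)^2)^s$ for each variable. Therefore total derivatives produce no boundary terms at $0$ or $\infty$, and the integrals satisfy (2.2) when the charges at the other endpoints are positive.

We also use the following rule.

**(R)** Suppose there is an additional fixed point of modulus $\epsilon<1$. A *cluster* consists of this point, the point $0$, and some of the variables. Suppose that the scaling exponent $E$ of one cluster differs modulo $\mathbb Z$ from those of all other clusters. Then the coefficient of $\epsilon^E$ is the integral over the cluster, times the integral over the remaining variables with the cluster collapsed to $0$.

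To see this, take the Mellin transform in $\epsilon$. It is an integral of the same kind, in which the exponents of the gaps between $\epsilon$ and $1$ are shifted. Its residue is obtained by setting the relevant gap equal to zero.

### 5.2 The three-point integral

Let $K(m_1,m_2,n;\mu_0,\mu_1,\mu_\infty)$ be the integral with fixed points $0,1,\infty$, with $m_1$ of the $v_j$ in $(0,1)$ and $m_2$ in $(1,\infty)$. Put $m=m_1+m_2$ and $d=n-\rho m$. The condition on the total charge reads $\mu_0+\mu_1+\mu_\infty=1-\rho+2d$. The next lemma is a version of the formula of [DF] for these contours.

**Lemma 5.1.** *Let $k_1=(\rho/2\pi)^{\rho-1}/\Gamma(\rho)$, $k_2=1/\Gamma(1/\rho)$, and*
$$R_m(\mu)=\frac{\mathsf B(\rho+\rho m)\,\mathsf B(\rho+\rho m+\mu)}{\mathsf B(1-\rho m)\,\mathsf B(1-\rho m-\mu)}.$$
*Then*
$$K=k_1^mk_2^n\,\frac{\mathsf B(1+d)\,\mathsf B(1+d-\mu_0)\,\mathsf B(1+d-\mu_\infty)\,\mathsf B(1+d-\mu_0-\mu_\infty)}{\mathsf B(\rho)^2\,\mathsf B(\rho+\mu_0)\,\mathsf B(\rho+\mu_1)\,\mathsf B(\rho+\mu_\infty)}\,R_{m_1}(\mu_0)R_{m_2}(\mu_\infty).\tag{5.2}$$

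*Proof.* For $n=m_2=0$ this is Selberg's formula, rewritten using (2.3). For $n=0$ in general we use the relation [DF, FW]
$$\frac{K(m_1,m_2,0)}{K(m_1-1,m_2+1,0)}=\frac{\sin\pi\rho(m_2+1)\,\sin\pi(\mu_\infty+\rho(m_2+1))}{\sin\pi\rho m_1\,\sin\pi(\mu_0+\rho m_1)}.$$
By (2.3), the right side of (5.2) satisfies the same relation.

For $n\ge1$ we may assume by analytic continuation that the parameters are generic and $e_1>1$. Lower the charge at $1$ by one, and insert a point $\xi$ of charge $1$, that is, the factor $\prod(\xi-v_j)\prod(\xi-v_k')^{-1/\rho}$. The resulting function of $\xi$ is analytic at $1$, with value $(-1)^{m_2}K$ there. By Section 2.2 it solves a hypergeometric equation. So it equals
$$(-1)^{m_2}K\cdot{}_2F_1\Big(\frac d\rho,\frac{d-\mu_\infty}\rho;\frac{e_1}\rho;1-\xi\Big).$$
Compute its coefficient of $\xi^{1-(e_0+1)/\rho}$ in two ways: by Gauss' connection formula, and by (R) for the cluster containing one variable $v'$. The integral over this cluster is a beta integral, and we obtain
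$$K=(-1)^{m_1}\frac{\Gamma(\frac d\rho)\,\Gamma(\frac{d-\mu_\infty}\rho)\,\Gamma(1-\frac{e_0}\rho)}{\Gamma(\frac1\rho)\,\Gamma(\frac{e_1}\rho)}\,K(m_1,m_2,n-1;\mu_0-1,\mu_1-1,\mu_\infty).$$
By (2.3), the right side of (5.2) satisfies this recursion too. ∎

### 5.3 Solutions at special parameters

Let $\mathcal S\theta=(\theta_2,\dots,\theta_p,\theta_1+2\pi)$, and define on $\mathcal T$
$$g_\nu=\sum_{k\in\mathbb Z}e^{-2\pi i\nu k}\,g\circ\mathcal S^k.$$
At each point at most one term is nonzero, and $g_\nu$ is continuous.

Call $(\rho,\alpha,\nu)$ *special* if $\rho$ is transcendental, $-\frac12<\nu<\frac12$, and
$$D/2+\nu=n_1-\rho m_1,\qquad D/2-\nu=n_2-\rho m_2,$$
for some nonnegative integers such that $n=n_1+n_2$ is even, $m_1+m_2\equiv N\pmod2$, and $|m_1-m_2|\ge N$. By Kronecker's theorem, special triples are dense among those with $|\nu|\le\frac12$.

For a special triple the hypothesis on $2\nu$ in Lemma 4.2 holds. Put $\mu=\alpha+1-\rho$. For $\mu_0\in\{\mu,\mu-N\rho\}$ and $(j,k)\ne(0,0)$, the parity conditions make the exponent (5.1) irrational.

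Define
$$c_\alpha(\nu)=\frac{2^{-ND}\,\mathsf B(\rho+D)}{\mathsf B(\rho)\mathsf B(1+D)\mathsf B(1+\alpha)^4}\prod_\pm\frac{\mathsf B(1+\frac D2\pm\nu)\,\mathsf B(1+\frac D2+N\rho\pm\nu)\,\mathsf B(\frac{1+(N+1)\rho}2\pm\nu)^2}{\mathsf B(1+N\rho\pm2\nu)}.$$
For $\alpha=(N+1)\rho-1$ this is $c(\nu)$.

**Lemma 5.2.** *For special parameters, (1.1) has a solution $U_\nu$ with boundary values $g_\nu$ that is bounded on each $\{r\ge r_0\}$. As $r\to0$,*
$$r^{2\lambda-2\nu^2/\rho}\,U_\nu\to c_\alpha(\nu)\,e^{i\nu(\sum\theta_k-N\pi)}.\tag{5.3}$$

*Proof.* Put charge $\alpha$ at $0,r,1/r,\infty$ and charge $-\rho$ at each $x_k$. Integrate over $m_1$ variables in $(0,r)$, $m_2$ variables in $(1/r,\infty)$, and $n$ negative variables. For $v<r$ we take the branch $x^{-\rho}(1-v/x)^{-\rho}$, and for $v>1/r$ the principal branch of $(v-x)^{-\rho}$. Let $I$ be this integral times $\prod x_k^{-D/2}$. Since $n-\rho m=D$, the total charge is $2\rho-2$. So $I$ solves (1.1), and $I\circ\mathcal S=e^{2\pi i\nu}I$.

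For $v\in(r/2,r)$ we have
$$(r-v)^\alpha(1/r-v)^\alpha\prod_k|x_k-v|^{-\rho}\lesssim(r-v)^{\min(\alpha,\,2\alpha-p\rho)},$$
and this exponent exceeds $-1$. A similar bound holds near $1/r$. Hence $I$ extends continuously to $r=1$ and is bounded on $\{r\ge r_0\}$.

*The limit $r\to0$.* Consider a gap between $r$ and $1/r$ with $n_1+k$ negative variables below it. Its exponent is $(\nu+k)^2/\rho-\lambda$, and the product of all such gaps is $r^2$. The exponent is smallest only for $k=0$. Dominated convergence gives
$$r^{2\lambda-2\nu^2/\rho}I\to J_1J_2\,e^{i\nu\sum\theta_k},$$
where
$$J_1=K(m_1,0,n_1;\mu,\mu,2\nu-N\rho),\qquad J_2=K(0,m_2,n_2;-2\nu-N\rho,\mu,\mu).$$

*The boundary values.* By Lemma 4.2 and the definition of $\omega$, the function $I\prod|x_k-r|^{-D/2}$ is invariant, up to a constant phase, under $x\mapsto(r-x)/(1-rx)$. Let $T(\mathbf y)$ be the value of $I$ at $r=1$, $\theta_1=\dots=\theta_N=0$, with the other points at $\mathbf y=(y_1,\dots,y_N)$. Fix the last $N$ points at $\mathbf y$ and the images of the first $N$ points at $\mathbf y'$, and let $r\to1$. The invariance becomes
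$$T(\mathbf y)\prod|1-y_k|^{-D}=\text{const}\cdot T(\mathbf y')\prod|1-y'_k|^{-D}.$$
Both sides are therefore constant. So $I=Ag_\nu$ on $\mathcal T$ for some constant $A$.

To find $A$, set all $y_k$ equal to $y$. Then $T=y^{-ND/2}e^{-i\pi N\rho m_1}K(y)$. Here $K(y)$ is the integral with charges $\alpha$, $2\alpha-N\rho$, $\alpha$ at $0,1,\infty$, and with the factor $\prod(v_j-y)^{-N\rho}\prod(y-v_k')^N$. It is holomorphic off $[0,\infty)$, so
$$K(y)=A\,2^{-ND}e^{i\pi N(n_1-\nu)}(1-y)^{ND}$$
throughout that domain. By (R), its constant term at $y=0$ is $K_*=K(m_1,m_2,n;\mu-N\rho,D,\mu)$. Hence $A=2^{ND}(-1)^{Nn_1}e^{i\pi N\nu}K_*$.

*Evaluation.* Write $a_\pm=(1+\rho\pm N\rho)/2$. Lemma 5.1 gives
$$K_*=k_1^mk_2^n\,\frac{\mathsf B(1+D)}{\mathsf B(\rho)\mathsf B(\rho+D)}\,R_{m_1}(\mu-N\rho)R_{m_2}(\mu)\ne0,$$
$$J_1J_2=k_1^mk_2^n\frac{R_{m_1}(\mu)R_{m_2}(\mu)}{\mathsf B(\rho)^2\mathsf B(1+\alpha)^4}\prod_\pm\frac{\mathsf B(1+\frac D2\pm\nu)\mathsf B(1+\frac D2+N\rho\pm\nu)\mathsf B(a_+\pm\nu)\mathsf B(a_-\pm\nu)}{\mathsf B(1+N\rho\pm2\nu)}.$$
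By (2.3), $R_{m_1}(\mu)/R_{m_1}(\mu-N\rho)$ is a constant times a product of $N$ reciprocal sines. Since $\rho+\rho m_1+\mu=n_1+a_+-\nu$, this ratio equals
$$(-1)^{Nn_1}\prod_\pm\mathsf B(a_+\pm\nu)/\mathsf B(a_-\pm\nu).$$
Therefore $J_1J_2/A=c_\alpha(\nu)e^{-i\pi N\nu}$, and $U_\nu=I/A$ has the required properties. ∎

## 6 Proofs of Main Theorems

*Proof of Theorem 1.2.* By Lemma 5.2, density and Corollary 3.2, a solution $U_\nu$ with boundary values $g_\nu$ exists for all $(\rho,\alpha)$ and all real $\nu$. It depends continuously on the parameters.

Let $b(\nu)$ be the coefficient of $q^{\nu^2/\rho}e_\nu$ in the expansion of $f_\nu=q^\lambda\omega U_\nu$. For $|\nu|<\frac12$ this is the slowest mode of (4.3). Since $V=O(q^{1/2})$, $b(\nu)$ is a locally uniform limit of normalized projections of $\tilde f_\nu$ on $e_\nu$. It is thus continuous in the parameters, and (5.3) gives
$$b(\nu)=16^{\nu^2/\rho-\lambda}e^{-i\pi N\nu}c_\alpha(\nu)\tag{6.1}$$
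for all $(\rho,\alpha)$ and $|\nu|<\frac12$.

Now fix $\alpha=(N+1)\rho-1$. The function $U=\int_0^1U_\nu\,d\nu$ solves (1.1) with boundary values $g$. By (3.3) it is unique and nonnegative. By Lemma 3.1(i) and (iii), it decays faster than any exponential in $|\sum\theta_k|$. Thus
$$U_\nu=\sum_{k\in\mathbb Z}e^{-2\pi i\nu k}\,U\circ\mathcal S^k$$
extends to an entire, $1$-periodic function of $\nu$, and $f_\nu$ has type $\nu$.

Suppose that $|\operatorname{Re}\nu|<\frac12$ or $\nu\notin\mathbb R$. Then the exponent $\nu^2/\rho$ can arise in the expansion of (4.3) only from the mode $\ell=0$. Indeed, for nonreal $\nu$, equality of imaginary parts forces $\sum\ell_i=0$, and the real part is then larger unless $\ell=0$. So $b(\nu)$ is a residue at an isolated pole of the Laplace transform in $t$, which by (4.3) is jointly meromorphic in $\nu$ and the Laplace variable. Hence $b$ is holomorphic, and (6.1) holds for all nonreal $\nu$.

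Let $\nu\notin\mathbb R$. The exponents $(\nu+k)^2/\rho$, $k\in\mathbb Z$, have distinct imaginary parts. By Lemma 4.2, the expansion of $f_\nu$ splits into formal solutions starting with these exponents. They contain no powers of $t$, since Lemma 4.3 applies inductively to the coefficient of the highest power. Their leading coefficients are $b(\nu+k)$, which are nonzero. In particular, the formal solution (1.2) exists, and by Lemma 4.3 it is unique.

Consider the ratio of the values of $16^{\nu^2/\rho}c(\nu)$ at $\nu+1$ and $\nu$. By (2.3), the duplication formula and Stirling's formula, on $\mathbb R+iy$ it is bounded above and below by powers of $|\nu|$. Hence $16^{\nu^2/\rho}c(\nu)=e^{o(|\nu|^2)}$ on this line.

Fix $q_1<1$ and take $|y|\ge y_0$ as in Lemma 4.3. For $\operatorname{Im}\nu=y$ and $q<q_1$, the sum $\sum_kc(\nu+k)\Psi_{\nu+k}$ converges. It gives a solution of type $\nu$ with the same expansion as $U_\nu$, so by Lemma 4.2 the two are equal. Integrating over $\nu\in[iy,1+iy]$ gives (1.5). ∎

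*Proof of Theorem 1.1.* Let $N=2$, and define
$$\widehat G=G(z)|\varphi'(w)|^{\alpha_0}\sum_{l\in\mathbb Z}U(\theta+2\pi l,r).\tag{6.2}$$
Apply (1.5) on the upper line for $l\ge0$ and on the lower line for $l<0$. Summing the two geometric series gives (1.4). It remains to identify (6.2) with the limit of the probabilities.

A subscript will denote evaluation in the domain remaining at a stopping time, with value $0$ if the relevant points have been disconnected. Under $\mathbb P^*$, growing an end moves $(\theta,r)$ with generator $L_i$, by (C) and coordinate change [SW]. It also multiplies $|\varphi'(w)|^{\alpha_0}$ by $e^{\lambda\tau}$. So $\widehat G$ is a nonnegative supermartingale under $\mathbb P$.

Call a sequence of configurations *split* if, in the coordinates given by $\varphi$, we have $x_1,x_2,r\to1$ while $x_3,x_4$ stay away from $1$. By (2.1) and the boundary condition for $U$,
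$$\widehat G/(G(z)G(w))\to1\quad\text{along split sequences.}\tag{6.3}$$

Let $T=(T_1,T_2)$ be the hitting times of $B(z,r_1)$. Let $A$ be the event that both are finite and that neither curve visits $B(w,\varepsilon)$ before its hitting time. On $A$ we have $G_T(w)\le C\varepsilon^{-\alpha_0}$. By (A) and (B),
$$\mathbb P[E(r_1,r_2,\varepsilon)]=C_0r_2^{\alpha_0}\,\mathbb E[G_T(w);A]\,\big(1+O((r_2/\varepsilon)^{\beta_0})\big).\tag{6.4}$$

*Step 1: approaching $z$.* In Steps 1 and 2 we use disc coordinates centered at $z$. Let $d$ be the distance between $\{x_1,x_2\}$ and $\{x_3,x_4\}$. Grow whichever of $x_1,x_2$ is nearer to $\{x_3,x_4\}$, and choose again when its distance reaches $2d$. Fix a large $M$, and stop at the time $S$ when the conformal radius at $z$ equals $Mr_1$.

Suppose that $x_1$ is growing, and put $c_k=\cot_2(\theta_1-\theta_k)$. Under $\mathbb P^*$ the generator is $L=\frac1\rho\partial_1^2+\frac12\sum_kc_k(\partial_1-\partial_k)$. The arc from $x_3$ to $x_4$ shrinks at least exponentially fast. In particular, when $c_3$ and $c_4$ have opposite signs, one of them is bounded.

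Let $0<\gamma<\min(\rho,2\rho-1)$, $V=(x_{13}x_{14}x_{23}x_{24})^{-\gamma}$ and $V'=x_{12}^{-\gamma}$. Then
$$\begin{aligned}LV/V&=-\tfrac\gamma{4\rho}\big[(\rho-\gamma)(c_3+c_4)^2+(\rho-1)(c_3^2+c_4^2)-2\rho-2\big]\le C-cd^{-2},\\ LV'/V'&=-\tfrac\gamma{4\rho}\big[(2\rho-1-\gamma)c_2^2+\rho c_2(c_3+c_4)-1\big]\le Cd^{-2}-c\,c_2^2.\end{aligned}$$
It follows that $L(V'+BV)\le C-(V'+BV)$ for large $B$. So $S$ is reached $\mathbb P^*$-almost surely. As $r_1\to0$, we have $x_{34}\to0$ at time $S$, and $(x_1,x_2,x_3)$ is tight in the space of triples of distinct points. By (A) and (C), $S$ is also reached $\mathbb P$-almost surely on $A$.

*Step 2: the last scale.* Suppose that $B(w,\varepsilon)$ has not been visited by time $S$, and that $(x_1,x_2,x_3)$ lies in a fixed compact set of distinct triples. We claim that, as $r_1\to0$ and then $M\to\infty$,
$$r_1^{-\alpha_0}\,\mathbb E[G_T(w);A\mid\mathcal F_S]\le C_0G_S(z)\big(G_S(w)+o(1)\big)\le C_0\widehat G_S+o(1)G_S(z).\tag{6.5}$$
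We also claim that the first inequality is an equality if $B(w,2\varepsilon)$ lies in the remaining domain.

We argue along subsequences. By (A), (B) and Fatou's lemma, $\mathbb E[G_T(w)\mid\mathcal F_S]\le G_S(w)$. This proves the claims if $G_S(w)\to0$.

Suppose instead that $G_S(w)$ is bounded below. The hyperbolic distance from $z$ to $w$ tends to infinity. So (2.1) forces $w,x_3,x_4$ to converge to a single boundary point $x_*$, and the sequence is split. The second inequality then follows from (6.3).

Let $A'$ be the event that both curves visit $B(z,r_1)$. Let $A'_\delta$ be the event that they do so before entering the $\delta$-neighborhood of $x_*$. On $A'_\delta$, Koebe's distortion theorem gives $G_T(w)/G_S(w)\to1$. If $B(w,2\varepsilon)$ lies in the domain, then eventually $A'_\delta\subset A$. Since $G_T(w)$ is bounded on $A$, by (A) it remains to prove that
$$\lim_{M\to\infty}\lim_{\delta\to0}\liminf_{r_1\to0}\ \mathbb P[A'_\delta\mid\mathcal F_S]\big/\mathbb P[A'\mid\mathcal F_S]=1.\tag{6.6}$$

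The image of $B(z,r_1)$ lies between two discs centered at $0$ with radii $M^{-1}(1+O(M^{-1}))$. By (D) and Girsanov's theorem, the two inner limits of the numerator are at least the probability that both curves of the degenerate pair visit the smaller disc. Now (A) also holds for the degenerate pair, with the limiting value of (2.1). Indeed, after one curve is grown from $x_*$ for an arbitrarily short time, the remainder is a 2-SLE with four distinct marked points. This proves (6.6), and hence both claims.

*Step 3: the upper bound.* By (A) and (C), configurations outside the compact set contribute to $r_1^{-\alpha_0}\mathbb E[G_T(w);A]$ at most $C\varepsilon^{-\alpha_0}G(z)$ times their $\mathbb P^*$-probability. By Step 1 this can be made arbitrarily small. Taking expectations in (6.5) and using $\mathbb E\,\widehat G_S\le\widehat G$, we get, for each small $\varepsilon$,
$$\limsup_{r_1\to0}r_1^{-\alpha_0}\,\mathbb E[G_T(w);A]\le C_0\widehat G.$$
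With (6.4), this is the required upper bound.

*Step 4: the lower bound.* Let
$$\ell=C_0^{-2}\lim_{\varepsilon\to0}\liminf_{r_1,r_2\to0}(r_1r_2)^{-\alpha_0}\,\mathbb P[E(r_1,r_2,\varepsilon)].$$
We first show that $\ell\ge(1-o(1))G(z)G(w)$ along split sequences. Return to the coordinates given by $\varphi$. For a small $\gamma>0$ let
$$b=s_1^{2\gamma}+s_2^{2\gamma}+B(s_1s_2)^\gamma+B'Y^\gamma.$$
Let $\{i,k\}=\{1,2\}$, and suppose that $s_1,s_2$ are small while $s_3,s_4$ are bounded below. Apart from terms $O(Y^\gamma s_i^{-2})$, formulas (3.1) and (3.2) give the following.

- $L_i(s_1s_2)^\gamma\le-c(s_1s_2)^\gamma s_i^{-2}$.
- $L_i(s_1^{2\gamma}+s_2^{2\gamma})\le-cs_i^{2\gamma-2}$ if $s_k/s_i$ is sufficiently small or sufficiently large.
- Otherwise $L_i(s_1^{2\gamma}+s_2^{2\gamma})=O(s_i^{2\gamma-2})$, since the singularity at $x_1=x_2$ cancels by symmetry.

Choosing $B$ and then $B'$ large, we get $L_ib\le-1/s_i$ for both $i=1,2$. Along a split sequence $b\to0$. We now argue as in Lemma 3.1(ii). With $\mathbb P^*$-probability $1-o(1)$, the whole exploration of Step 1 changes $(\theta,r)$ and $\log|\varphi'(w)|$ by $o(1)$, uniformly in $r_1$. The equality case of (6.5) then gives $\ell\ge(1-o(1))G(z)G(w)$.

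For a general configuration, first run the exploration of Section 3. By (B), (C) and Fatou's lemma,
$$\ell\ge G(z)\,\mathbb E^*[\ell_\sigma/G_\sigma(z)].$$
Let $\delta\to0$. The points of $\mathcal T$ at which $\sum_lg(\theta+2\pi l)>0$ are exactly the limits of split sequences. So the bound just proved, together with (2.1), Lemma 3.1 and (3.3), gives $\ell\ge\widehat G$. ∎

*Proof of Corollary 1.3.* The sum in (6.2) equals $\frac14(U_0+U_{1/4}+U_{-1/4}+U_{1/2})$. The leading terms of the first three functions are given by (6.1). The eigenvalues of $H$, with interior estimates, show that all remaining terms are $O(r^{\kappa/8-\alpha_0})$. Finally, $G(z)=G(w)(1+O(r))$ and $r=|\varphi'(w)||z-w|(1+O(r))$. ∎
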